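\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Short proofs of local resilience]{Short proofs of the local resilience of random geometric graphs with respect to connectivity and long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz, Lichev and Wesolek proved two theorems about the spanning subgraphs of a random geometric graph $G_d(n,r)$ that retain a $(1/2+\eps)$-proportion of the edges at each vertex, when $r$ exceeds the connectivity threshold by a suitable constant factor. We give short proofs of both at full strength, using no outside result other than Chernoff's bound.

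The first theorem says that all these subgraphs are $\Omega(r^dn)$-connected as soon as $r\ge K\eps^{-2/d}\sqrt d\,(\log n/n)^{1/d}$, for an absolute constant $K$. We show that every vertex far from the centre of the cube keeps many neighbours that are closer to the centre. This reduces the problem to a bounded number of cells.

The second says that, if $r$ is also at most a small constant, every vertex lies on cycles of all lengths between a constant and $2n/3$. We obtain all these cycles from a single greedy construction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many edges at each vertex of a graph may an adversary delete without being able to destroy a given property? Local resilience measures this. A spanning subgraph $H$ of a graph $G$ is an \emph{$\alpha$-subgraph} if $d_H(v)\ge\alpha d_G(v)$ for all vertices $v$, and one asks for which $\alpha$ all $\alpha$-subgraphs have the property.

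Our host graph is the \emph{random geometric graph} $G_d(n,r)$, which goes back to Gilbert~\cite{Gil}. Its vertices are $n$ independent uniform points of $[0,1]^d$, and its edges are the pairs at Euclidean distance at most $r$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Local resilience of random graphs}

Sudakov and Vu~\cite{SV} began the systematic investigation of this notion. Lee and Sudakov~\cite{LS} later proved that a.a.s.\ all $(1/2+\eps)$-subgraphs of the binomial random graph $G(n,p)$ are Hamiltonian when $p\ge C(\eps)\log n/n$. One cannot go below $1/2$, even for connectivity: by a theorem of Stiebitz~\cite{Sti}, graphs of growing minimum degree have disconnected $(1/2-o(1))$-subgraphs.

Random geometric graphs were first considered from this point of view by Espuny D\'iaz, Lichev and Wesolek~\cite{ELW}. Their two principal theorems reach the constant $1/2$ for connectivity and for long cycles. As far as we know, the proofs in~\cite{ELW} are the only ones available, and our purpose is to give simpler ones. We do not revisit the other results of that paper.

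\subsection{Connectivity}

The basic form of the first theorem is as follows.

\begin{theorem}[{\cite[Theorem~1.4]{ELW}}]\label{thm:connintro}
Given an integer $d\ge1$ and $\eps\in(0,1/2]$, there is $C_1>0$ such that, whenever $r\ge C_1(\log n/n)^{1/d}$, a.a.s.\ all $(1/2+\eps)$-subgraphs of $G_d(n,r)$ are connected.
\end{theorem}

The full result~\cite[Theorem~3.1]{ELW} gives $\Omega(r^dn)$-connectivity and allows $C_1=K\eps^{-2/d}\sqrt d$ for an absolute constant $K$. The order $\sqrt d$ is needed for $G_d(n,r)$ itself to be connected (see~\cite[Theorem~13.2]{Pen}). This is the version that we prove, as Theorem~\ref{thm:conn}.

There are two proofs in~\cite{ELW}. Both use the fact that very close vertices still have many common neighbours after the deletions. The short proof in~\cite[Appendix~A]{ELW} needs this fact throughout the cube, which forces a larger $C_1$. The proof of the full result must instead allow some cells of a fine grid to be bad. It bounds the size of clusters of bad cells by enumeration and constructs a wall of good cells that separates the cube while avoiding these clusters. The other vertices are then joined to the wall by moving along the first coordinate.

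Our observation is that one should move towards a point instead of a wall. In the subgraph, every vertex outside a ball of radius $O(r)$ around the centre of the cube has many neighbours that are closer to the centre. That ball meets only a bounded number of cells, and a.a.s.\ none of them is bad. Thus bad cells never have to be studied, and there is no wall to construct.

\subsection{Long cycles}

The second theorem provides cycles of prescribed length through a prescribed vertex.

\begin{theorem}[{\cite[Theorem~1.8]{ELW}}]\label{thm:cyclesintro}
Given an integer $d\ge1$ and $\eps\in(0,1/2]$, there are $c_3,C_3>0$ such that the following holds a.a.s.\ whenever $C_3(\log n/n)^{1/d}\le r\le c_3$. In each $(1/2+\eps)$-subgraph of $G_d(n,r)$, each vertex lies on cycles of all integer lengths $L\in[c_3^{-1},2n/3]$.
\end{theorem}

Again we prove the more general form~\cite[Theorem~4.1]{ELW}; see Theorem~\ref{thm:cycles}. From~\cite{ELW} we take the idea of colouring the vertices blue, red and green at random and assigning red vertices to cells. The argument there continues by applying a theorem of Jackson~\cite{Jac} to find a cycle for each cell, and then cuts and splices these cycles. Further constructions deal with vertices near the boundary and with odd lengths. We replace Jackson's theorem by a greedy ordering. One construction then covers both parities and all positions of the prescribed vertex.

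\subsection{More related work}

Repeatedly stepping to a neighbour closer to a target is known in networking as greedy forwarding (see, e.g.,~\cite{KK}). Touring a tree of cells is a standard way of building cycles in random geometric graphs~\cite{BBKMW,DMP}. Our greedy ordering imitates the folklore proof that the vertices of a graph with independence number $a$ can be covered by at most $a$ paths.

It was conjectured in~\cite{ELW} that Theorem~\ref{thm:connintro} extends to Hamiltonicity, both in the cube and in the torus. Lang, M\"uyesser, Schacht and Schildkraut~\cite{LMSS} recently confirmed this for the one-dimensional torus, and gave counterexamples for the two-dimensional torus and for the interval (with constant $r$). Their proof also joins a small number of paths through a reserved set of vertices, but it relies on absorption and the semi-random method.

\subsection{Paper organisation}

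Section~\ref{sec:prelim} fixes the notation and proves a lemma shared by the two arguments. Sections~\ref{sec:conn} and~\ref{sec:cycles}, which are independent of each other, treat connectivity and long cycles, respectively.

\section{Notation and preliminary results}\label{sec:prelim}

We write $[k]\coloneqq\{1,\dots,k\}$, and $a=b\pm c$ means $|a-b|\le c$. The symbol $|\cdot|$ denotes cardinality or volume. The closed ball with centre $x$ and radius $r$ is $B(x,r)$, and $\theta_d\coloneqq|B(0,1)|$. For real $k>0$, a graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the removal of any set of fewer than $k$ vertices. In a hierarchy, $a\lll b,c$ means that $a$ is chosen sufficiently small in terms of $b$ and $c$. Constants implicit in $O(\cdot)$ depend only on $d$ and $\eps$, and $n$ is always sufficiently large.

The following form of Chernoff's bound is immediate from~\cite[Theorem~2.1]{JLR}.

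\begin{lemma}\label{lem:chernoff}
If $X$ is a binomial random variable with $\mathbb E[X]\le\mu$ and $t\in[0,1]$, then $\mathbb P[|X-\mathbb E[X]|\ge t\mu]\le2\e^{-t^2\mu/3}$.
\end{lemma}

For the rest of the paper, fix $d\ge1$ and $\eps\in(0,1/2]$, set $\gamma\coloneqq\eps/40$, and let $0<\delta\lll\eps,1/d$. We assume that $r\le\sqrt d$ and $r^dn\to\infty$, and we let $G\sim G_d(n,r)$ have vertex set $V$. For $x\in[0,1]^d$, put
\[
S(x)\coloneqq B(x,r)\cap[0,1]^d\qquad\text{and}\qquad D\coloneqq(r/\sqrt d)^d\,n.
\]
The cube has diameter $\sqrt d$, so shrinking it towards $x$ by the factor $r/\sqrt d$ gives a subset of $S(x)$. Hence
\begin{equation}\label{eq:volume}
|S(x)|\ge(r/\sqrt d)^d=D/n.
\end{equation}

Divide $[0,1]^d$ into cubic \emph{cells} of side $s\coloneqq\lceil1/(\delta r)\rceil^{-1}\in[\delta r/2,\delta r]$. Almost surely, each vertex lies in exactly one cell. The expected number of vertices in a cell is $m\coloneqq s^dn$, and
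\begin{equation}\label{eq:m}
(\delta/2)^dr^dn\le m\le\eps D/2.
\end{equation}
Let $\Gamma$ be the grid graph on the cells, in which two cells are adjacent if they share a $(d-1)$-dimensional face. Two distinct vertices are \emph{close} if their cells are equal or adjacent. A cell is \emph{typical} if it contains $(1\pm\delta)m$ vertices, and a vertex $u$ is \emph{typical} if all cells meeting $B(u,r)$ are typical.

The next lemma is deterministic. Its last part is the observation on common neighbours from~\cite[Lemma~A.2]{ELW}.

\begin{lemma}\label{lem:local}
The following statements hold.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item\label{it:cells} For each $x\in[0,1]^d$, at most $(1+\gamma)|S(x)|/s^d$ cells meet $B(x,r)$.
\item\label{it:degree} Every typical vertex $u$ has $d_G(u)=(1\pm\gamma)|S(u)|n$.
\item\label{it:common} In every $(1/2+\eps)$-subgraph of $G$, any two close typical vertices have at least $\eps D$ common neighbours.
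\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\coloneqq2\sqrt d\,s$, which bounds the distance between close vertices. Call a cell \emph{inner} if it is contained in $B(x,r-\rho)$. All other cells meeting $B(x,r)$ lie in $B(x,r+\rho)\setminus B(x,r-2\rho)$. By the choice of $\delta$ and~\eqref{eq:volume}, their total volume is at most
\[
\theta_d\bigl((r+\rho)^d-(r-2\rho)^d\bigr)\le\frac\gamma4(r/\sqrt d)^d\le\frac\gamma4|S(x)|.
\]
So the cells meeting $B(x,r)$ have total volume at most $(1+\gamma/4)|S(x)|$, which gives~\ref{it:cells}, and the inner cells have total volume at least $(1-\gamma/4)|S(x)|$.

If $x=u$ is a typical vertex, it follows that $B(u,r)$ contains at most $(1+\gamma)|S(u)|n$ vertices and that $B(u,r-\rho)$ contains at least $(1-\gamma)|S(u)|n+2$. This proves~\ref{it:degree}. It also shows that $u$ has at least $(1-\gamma)|S(u)|n$ common $G$-neighbours with any vertex $u'$ close to it.

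For~\ref{it:common}, let $u,u'$ be close and typical, with $|S(u)|\ge|S(u')|$. By~\ref{it:degree}, each of them loses at most $(1/2-\eps)(1+\gamma)|S(u)|n$ neighbours in the subgraph. The number of common neighbours that remain is therefore at least
\[
\bigl(1-\gamma-(1-2\eps)(1+\gamma)\bigr)|S(u)|n\ge(2\eps-2\gamma)|S(u)|n\ge\eps D.\qedhere
\]
\end{proof}

\section{Connectivity}\label{sec:conn}

Here we prove~\cite[Theorem~3.1]{ELW}, with $K=200$. Theorem~\ref{thm:connintro} follows, since increasing $r$ beyond $\sqrt d$ does not change the graph.

\begin{theorem}\label{thm:conn}
Given an integer $d\ge1$ and $\eps\in(0,1/2]$, let $C_1\coloneqq(200/\eps^2)^{1/d}\sqrt d$. There is $c_1=c_1(d,\eps)>0$ such that, whenever $C_1(\log n/n)^{1/d}\le r\le\sqrt d$, a.a.s.\ all $(1/2+\eps)$-subgraphs of $G_d(n,r)$ are $(c_1r^dn)$-connected.
\end{theorem}

The lower bound on $r$ says exactly that $D\ge200\eps^{-2}\log n$. Let $o$ be the centre of the cube and set $\Lambda\coloneqq(2\sqrt d)^d/\eps$. We first show that, for $x$ outside $B(o,\Lambda r)$, nearly half of $S(x)$ is closer to $o$ than $x$ is. The adversary deletes noticeably less than half of the edges at each vertex, so many edges leading towards $o$ survive. Inside $B(o,\Lambda r)$ we then use Lemma~\ref{lem:local}.

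\begin{lemma}\label{lem:half}
Let $x\in[0,1]^d\setminus B(o,\Lambda r)$ and $T(x)\coloneqq\{y\in S(x):\norm{y-o}\ge\norm{x-o}\}$. Then $|T(x)|\le(1/2+\eps/4)|S(x)|$.
\end{lemma}

\begin{proof}
Let $f(y)\coloneqq\langle y-x,o-x\rangle$. As $\norm{y-o}^2=\norm{x-o}^2-2f(y)+\norm{y-x}^2$, we have $f\le r^2/2$ on $T(x)$. The slab $\{0\le f\le r^2/2\}$ has width at most $r/(2\Lambda)$, so the volume of its intersection with $B(x,r)$ is at most
\[
(2r)^{d-1}\frac r{2\Lambda}=\frac\eps4(r/\sqrt d)^d\le\frac\eps4|S(x)|.
\]

It remains to see that $f<0$ on at most half of $S(x)$. For $y\in S(x)$, define $y'$ by reflecting those coordinates that can be reflected: $y'_i\coloneqq2x_i-y_i$ if this number lies in $[0,1]$, and $y'_i\coloneqq y_i$ otherwise. In each coordinate, this reflects a subinterval of $[0,1]$ centred at $x_i$ and fixes the rest. So $y\mapsto y'$ is a volume-preserving involution of $S(x)$. If the $i$-th coordinate cannot be reflected, then $y_i-x_i$ has the same sign as $1/2-x_i$. Therefore
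\[
f(y)+f(y')=\sum_{i=1}^d(y_i+y'_i-2x_i)(1/2-x_i)\ge0,
\]
and the involution maps $S(x)\cap\{f<0\}$ into its complement in $S(x)$.
\end{proof}

The following lemma is a radial counterpart of~\cite[Lemma~3.4]{ELW}.

\begin{lemma}\label{lem:descent}
If $D\ge200\eps^{-2}\log n$, then the following holds a.a.s. In every $(1/2+\eps)$-subgraph $H$ of $G$, every vertex $v\notin B(o,\Lambda r)$ has at least $\eps D/4$ neighbours that are strictly closer to $o$ than $v$ is.
\end{lemma}

\begin{proof}
Condition on the position of a vertex $v$, assumed to be outside $B(o,\Lambda r)$. Its degree $X$ in $G$ is binomial with mean $\mu\coloneqq(n-1)|S(v)|$, and $\mu\ge(1-1/n)D$ by~\eqref{eq:volume}. The number $Y$ of its $G$-neighbours in $T(v)$ is binomial with mean at most $(1/2+\eps/4)\mu$, by Lemma~\ref{lem:half}. By Lemma~\ref{lem:chernoff} with $t=\eps/8$, we have
\[
X\ge(1-\eps/8)\mu\qquad\text{and}\qquad Y\le(1/2+3\eps/8)\mu
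\]
except with probability at most $4\e^{-\eps^2\mu/192}=o(1/n)$. So a.a.s.\ these bounds hold for all vertices outside $B(o,\Lambda r)$. When they do, for every $H$, the number of $H$-neighbours of $v$ outside $T(v)$ is at least $(1/2+\eps)X-Y\ge\eps\mu/2\ge\eps D/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Call a cell \emph{central} if it meets $o+[-\Lambda r,\Lambda r]^d$. The central cells form a box, so they induce a connected subgraph of $\Gamma$. Since $s\ge\delta r/2$, only $O(1)$ cells lie within distance $r$ of a central cell. Each of them is typical with probability at least $1-2\e^{-\delta^2m/3}=1-o(1)$, so a.a.s.\ all of them are. Assume this and the conclusion of Lemma~\ref{lem:descent}.

Let $H$ be a $(1/2+\eps)$-subgraph of $G$, and let $U\subseteq V$ with $|U|<m/2$. By~\eqref{eq:m}, we have $|U|<\eps D/4$. Each central cell contains a vertex outside $U$. By Lemma~\ref{lem:local}~\ref{it:common}, any two close vertices in central cells have a common $H$-neighbour outside $U$. Hence all vertices of $H-U$ in central cells belong to one component.

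Now take any component of $H-U$, and let $v$ be a vertex of it that is closest to $o$. All $H$-neighbours of $v$ that are strictly closer to $o$ lie in $U$. By Lemma~\ref{lem:descent}, this forces $v\in B(o,\Lambda r)$, so $v$ lies in a central cell. Thus $H-U$ is connected, and $H$ is $(m/2)$-connected. By~\eqref{eq:m}, we may take $c_1\coloneqq(\delta/2)^d/2$.
\end{proof}

\section{Long cycles}\label{sec:cycles}

The next statement is~\cite[Theorem~4.1]{ELW}, together with the short even cycles of~\cite[Remark~4.2]{ELW}. Its case $\eta=1/2$ contains Theorem~\ref{thm:cyclesintro}.

\begin{theorem}\label{thm:cycles}
Given an integer $d\ge1$, $\eta\in[1/2,1)$ and $\eps\in(0,1-\eta]$, there are $c_3,C_3>0$, depending only on $d$ and $\eps$, such that the following holds a.a.s.\ whenever $C_3(\log n/n)^{1/d}\le r\le c_3$. Let $H$ be any $(\eta+\eps)$-subgraph of $G_d(n,r)$, let $v$ be any vertex, and let $L\in[4,2\eta n/(1+\eta)]$ be any integer which is even or at least $c_3^{-1}$. Then $H$ has a cycle of length $L$ through $v$.
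\end{theorem}

We shall form a sequence of about $L/2$ blue vertices in which consecutive terms are close, and insert a common neighbour between any two consecutive terms. Nearly all inserted vertices will be red and will come from the greedy lemma below. Only $O(1)$ gaps per cell will remain, and these can be filled with green vertices one at a time.

\begin{lemma}\label{lem:greedy}
Let $A$ and $R$ be disjoint vertex sets in a graph, and let $t>0$. Suppose that each vertex of $A$ has at least $|A|+t$ neighbours in $R$. Then $A$ can be ordered so that all but at most $|R|/t$ of the consecutive pairs can be assigned distinct common neighbours in $R$.
\end{lemma}

\begin{proof}
Start with any $a_1\in A$. Suppose that $a_1,\dots,a_i$ have been chosen, where $i<|A|$. Let $X_i$ be the set of neighbours of $a_i$ in $R$ that are not yet assigned, so that $|X_i|\ge t$. If some remaining vertex of $A$ has a neighbour $b\in X_i$, take this vertex as $a_{i+1}$ and assign $b$ to the pair $a_i,a_{i+1}$. Otherwise, say that step $i$ \emph{fails} and take any remaining vertex as $a_{i+1}$.

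If step $i$ fails, then no $a_j$ with $j>i$ has a neighbour in $X_i$, so $X_i$ is disjoint from all later $X_j$. Hence at most $|R|/t$ steps fail.
\end{proof}

From now on, let $0<1/C_3,c_3\lll\delta$, let $r$ and $\eta$ be as in Theorem~\ref{thm:cycles}, and put $\beta\coloneqq\eta/(1+\eta)$. Note that $1/3\le\beta<1/2$ and $\eta(1-\beta)=\beta$, and that $m\ge(\delta C_3/2)^d\log n$ by~\eqref{eq:m}. A cell is \emph{interior} if it is contained in $[r,1-r]^d$.

\begin{lemma}\label{lem:colour}
Suppose that all cells are typical. Let $H$ be an $(\eta+\eps)$-subgraph of $G$, and let $v,w\in V$. Then $V\setminus\{v,w\}$ contains pairwise disjoint sets $A_q$ and $R_q$, indexed by the cells $q$, and $Z$, with the following properties.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item\label{it:blue} For each cell $q$, we have $A_q\subseteq q$, $|A_q|=(\beta+4\gamma\pm2\gamma)m$ and $|R_q|=O(m)$.
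\item\label{it:red} Each vertex in an interior cell $q$ has at least $(\beta+7\gamma)m$ $H$-neighbours in $R_q$.
\item\label{it:green} Any two close vertices have at least $\gamma m$ common $H$-neighbours in $Z$.
\end{enumerate}
\end{lemma}

We call the vertices of the sets $A_q$ \emph{blue}, those of the sets $R_q$ \emph{red}, and those of $Z$ \emph{green}.

\begin{proof}
By Lemma~\ref{lem:local}~\ref{it:cells}, each ball $B(u,r)$ with $u\in V$ meets at most $M\coloneqq(1+\gamma)\theta_dr^d/s^d$ cells. Independently for each $u\in V\setminus\{v,w\}$, place $u$ in at most one of the sets:
\begin{itemize}
\item in $A_q$, where $q$ is the cell of $u$, with probability $\beta+4\gamma$;
\item in $Z$ with probability $\gamma$;
\item in $R_q$ with probability $(1-\beta-5\gamma)/M$, for each cell $q$ meeting $B(u,r)$.
\end{itemize}
These probabilities add up to at most $1$. The set $R_q$ lies within distance $r$ of $q$, hence in $O(1)$ cells, so $|R_q|=O(m)$.

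The other quantities in \ref{it:blue}--\ref{it:green} are binomial. The mean of $|A_q|$ is $(\beta+4\gamma\pm\gamma)m$. For a vertex $u$ in an interior cell $q$, Lemma~\ref{lem:local}~\ref{it:degree} gives $d_G(u)\ge(1-\gamma)\theta_dr^dn\ge(1-2\gamma)Mm$. Each neighbour of $u$ other than $v$ and $w$ is eligible for $R_q$, so the mean in~\ref{it:red} is at least
\[
(\eta+\eps)(1-2\gamma)(1-\beta-5\gamma)m-2\ge\bigl((\eta+\eps)(1-\beta)-7\gamma\bigr)m-2\ge(\beta+13\gamma)m-2.
\]
Here we used that $\eta+\eps\le1$ and $\eps(1-\beta)\ge20\gamma$. By Lemma~\ref{lem:local}~\ref{it:common} and~\eqref{eq:m}, the mean in~\ref{it:green} is at least $\gamma(2m-2)$.

It therefore suffices that each of these $O(n^2)$ variables be within a factor $1\pm\gamma$ of its mean. All means exceed $\gamma m$, so each requirement fails with probability at most $2\e^{-\gamma^3m/3}\le n^{-3}$, by Lemma~\ref{lem:chernoff} and the choice of $C_3$. Some outcome thus satisfies them all.
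\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
There are at most $n$ cells, so by Lemma~\ref{lem:chernoff} and the choice of $C_3$, a.a.s.\ all of them are typical. We use no other property of $G$. Fix $H$, $v$ and $L$, and let $\ell\coloneqq\lfloor L/2\rfloor-1\le\beta n$. If $L$ is even, set $w\coloneqq v$. If $L$ is odd, let $w$ be any $H$-neighbour of $v$. Take the sets given by Lemma~\ref{lem:colour}.

\smallskip\noindent
\emph{A list for each cell.}
For an interior cell $q$, apply Lemma~\ref{lem:greedy} in $H$ to $A_q$ and $R_q$ with $t=\gamma m$, as \ref{it:blue} and~\ref{it:red} allow. Let $\sigma_q$ be the resulting ordering of $A_q$. For any other cell $q$, let $\sigma_q$ be a list of $2d+2$ distinct vertices of $A_q$. Every list then has at least $2d+2$ terms, and all but $O(1)$ of its consecutive pairs have been assigned a red common $H$-neighbour. No red vertex is assigned twice, as the sets $R_q$ are disjoint. The interior cells have total volume at least $1-2d(r+s)\ge1-\gamma$, so
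\begin{equation}\label{eq:total}
\sum_q|\sigma_q|\ge(1-\gamma)(\beta+2\gamma)n\ge\beta n\ge\ell.
\end{equation}

\smallskip\noindent
\emph{A walk through the cells.}
Let $W$ be a shortest path in $\Gamma$ from the cell of $v$ to the cell of $w$, viewed as a sequence of cells. It has one term if $L$ is even, and at most $d(r/s+1)+1\le4d/\delta$ terms if $L$ is odd. In both cases it has at most $\ell$ terms, by the choice of $c_3$. While $W$ has at most $\ell-2$ terms and misses some cell, choose adjacent cells $q\in W$ and $q'\notin W$, and replace one occurrence of $q$ by $q,q',q$.

Let $k_q$ be the number of occurrences of $q$ in the final walk $W$. After its first appearance, $q$ is repeated at most once for each adjacent cell, so $k_q\le2d+1<|\sigma_q|$. Moreover,
\[
\sum_{q\in W}k_q\le\ell\le\sum_{q\in W}|\sigma_q|,
\]
where the sums run over the distinct cells of $W$. Indeed, either $W$ has at least $\ell-1$ terms, and the second inequality follows from $k_q<|\sigma_q|$, or $W$ visits all cells, and it is~\eqref{eq:total}. We can therefore choose integers $n_q\in[k_q,|\sigma_q|]$, for $q\in W$, whose sum is $\ell$.

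\smallskip\noindent
\emph{The cycle.}
For each $q\in W$, cut the first $n_q$ terms of $\sigma_q$ into $k_q$ non-empty blocks of consecutive terms, and substitute these blocks for the occurrences of $q$ in $W$. This gives a sequence $a_1,\dots,a_\ell$ of distinct blue vertices. With $a_0\coloneqq v$ and $a_{\ell+1}\coloneqq w$, the vertices $a_i$ and $a_{i+1}$ are close for all $i\in\{0,\dots,\ell\}$.

If $a_i$ and $a_{i+1}$ lie in the same block and were assigned a red vertex, let $b_i$ be that vertex. Otherwise, call $i$ a \emph{gap}. For each cell $q$, there are only $O(1)+k_q+1=O(1)$ gaps $i$ with $a_i\in q$. Go through the gaps one by one, letting $b_i$ be an unused green common $H$-neighbour of $a_i$ and $a_{i+1}$. This is always possible. There are at least $\gamma m\to\infty$ candidates by~\ref{it:green}, and a candidate can only have been used for a gap $j$ with $\norm{a_j-a_i}\le2r$, of which there are $O(1)$.

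Now $a_0b_0a_1b_1\dots a_\ell b_\ell a_{\ell+1}$ is a walk in $H$ from $v$ to $w$ of length $2\lfloor L/2\rfloor$, and its inner vertices are distinct from each other and from $v$ and $w$. If $L$ is even, it is the required cycle. If $L$ is odd, adding the edge $wv$ gives the required cycle.
\end{proof}

\end{document}
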